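# A short proof of the Thurston realisation theorem for real entire maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Strien recently proved that, for a real entire map with finitely many singular values, all real, the Thurston map $T$ of a finite marking without real Levy cycles has a unique fixed point, which attracts every orbit. We give a short proof that uses no Teichmüller theory. The iterates of $T$ form a normal family, and one inequality shows that all orbits accumulate in a fixed compact set. Some limit of the iterates is therefore a retraction of an open simplex onto a compact manifold without boundary. Such a retract is a point. This gives existence, uniqueness and convergence at once.

## 1. The theorem

Let $f_0$ be a real entire function whose set $S=S(f_0)$ of finite singular values is finite, nonempty and real. The *pieces* of $f_0$ are its real critical points and the components of their complement in $\mathbb R$. On each piece $f_0$ is injective.

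Let $\mathcal Q$ be the group of quasiconformal homeomorphisms of $\mathbb C$ that commute with complex conjugation and are increasing on $\mathbb R$. The *natural family* $\mathcal N(f_0)$ consists of the entire maps
$$F=\phi\circ f_0\circ\psi^{-1},\qquad \phi,\psi\in\mathcal Q .$$
Such a representation *labels* $F$: the label of $t\in\mathbb R$ is the piece containing $\psi^{-1}(t)$.

A *model* is a map $g=\phi_g\circ f_0\circ\psi_g^{-1}$ of $\mathbb R$, where $\phi_g,\psi_g$ are increasing homeomorphisms of $\mathbb R$. It is labelled in the same way. Put $S(g)=\phi_g(S)$, and let $\operatorname{Crit}(g)$ be the image under $\psi_g$ of the set of real critical points of $f_0$.

Let $X\subset\mathbb R$ be a finite set with at least two points and with $g(X)\cup S(g)\subset X$. We assume that there is **no real Levy cycle**: for all $u<u'$ in $X$, some image $g^n([u,u'])$, $n\ge0$, meets $\operatorname{Crit}(g)$.

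Adjoin to $X$ the finitely many points of $\operatorname{Crit}(g)$ in its convex hull. The hypotheses persist, since the new points map into $S(g)$ and every new pair has a critical endpoint. Write
$$X=\{u_1<\dots<u_s\},\qquad g(u_i)=u_{\pi(i)},$$
$$W=\{x\in\mathbb R^s:\ 0=x_1<x_2<\dots<x_s=1\}.$$
We regard $W$ as an open convex subset of $\mathbb R^{s-2}$. The points $x_i$ are the *marks* of $x$, the intervals $[x_i,x_{i+1}]$ are its *gaps*, and $m(x)$ is the length of a shortest gap.

A *pullback* of $x\in W$ is a pair $(F,y)$, with $F\in\mathcal N(f_0)$ labelled and $y\in W$, such that
$$S(F)=\{x_i:u_i\in S(g)\},\qquad F(y_i)=x_{\pi(i)},\qquad y_i\text{ has the label of }u_i. \tag{1}$$
Lemma 1 below shows that there is exactly one. We write it as $(F_x,T(x))$ and call $T:W\to W$ the *Thurston map*. This is the map of [vS1, §4]. There one takes a member of $\mathcal N(f_0)$ with the required singular values, takes the labelled preimages of the $x_{\pi(i)}$, and rescales them to span $[0,1]$. The result satisfies (1).

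A *realisation* of $(g,X)$ is a labelled $F\in\mathcal N(f_0)$, together with real points $x_1<\dots<x_s$, such that (1) holds with $y=x$. Then $u_i\mapsto x_i$ is an order-preserving conjugacy of the marked dynamics.

**Theorem** (van Strien [vS1, Theorem 1.1]). *The map $T$ has a unique fixed point $x^*$, and $T^n(x)\to x^*$ for every $x\in W$. The pair $(F_{x^*},x^*)$ is a realisation of $(g,X)$. It is the only realisation with extreme marks $0$ and $1$, and every realisation is conjugate to it by an increasing real affine map.*

The statement in [vS1] also assumes that $f_0|_{\mathbb R}$ is not monotone. We do not need this. Our proof also shows that the convergence is geometric, uniformly on compact subsets of $W$.

## 2. Previous work, and what is new

Thurston's theorem for rational maps was proved by Douady and Hubbard [DH], and its analogue for exponential maps by Hubbard, Schleicher and Shishikura [HSS]. For interval maps and real polynomials see [dMvS, §II.4] and [BMS].

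The proof of the theorem in [vS1] has two separate halves.

- Existence (§§5–12) combines a fixed point criterion from [dMvS], a double-logarithmic bound for a hyperbolic diameter, bounds for $F_x'$ and $F_x''$, and a gap estimate at approximate fixed points of $T$.
- Uniqueness and convergence (§14) rest on Teichmüller's theorem on extremal maps. Strict contraction is proved with quadratic differentials, separately for polynomials and for transcendental maps.

Van Strien has since proved a Levy criterion for general entire maps [vS2]. As explained in [vS1, §1], part of that argument gives a second route to the real case. It uses a Wolff–Denjoy type theorem on Teichmüller space, extremal length estimates and Thurston matrices.

The contribution of this paper is the proof. It is simpler in three ways.

1. **No contraction estimate is needed.** Uniqueness and convergence follow from the same compactness as existence (Propositions 2 and 6). Teichmüller's metric and theorem, quadratic differentials, and the distinction between polynomial and transcendental maps all disappear.
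2. **One inequality holds on all of $W$**, namely $m(T^kx)\ge c\,m(x)^{2/3}$ (Proposition 5). A composition of $k$ pullback maps has a critical point in every gap. One application of Schwarz's lemma then replaces the fixed point criterion, the approximate fixed points, the derivative bounds and the tracking of gaps.
3. **The one estimate on entire functions is short** (Lemma 4). It comes directly from Koebe's one-quarter theorem, with no computation of hyperbolic metrics and no classification of preimage components.

Several ideas are borrowed. Lemma 4 is a weak form of [vS1, Theorem 10.1]. The principle that a critical point gains a power of $m$, while degeneration of the map costs less than any power, is van Strien's, as is the separate treatment of neighbourhoods of preimages of singular values. Using Koebe's theorem in a logarithmic coordinate goes back to Eremenko and Lyubich [EL]. Proposition 2 is a form of the lifting property of Levin, Shen and van Strien [LSvS]. Limit retractions come from iteration theory in several complex variables [Be, Ab], and the chart in Proposition 6 is H. Cartan's [Ca]. No result of these papers is assumed.

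### Classical facts used

We use the theorems of Riemann, Schwarz and Montel, Koebe's one-quarter theorem, and the following facts.

**(A) Singular values.** For a nonconstant entire $f$, the set $S(f)$ is the smallest closed set over whose complement $f$ is a covering. Hence $S(\phi\circ f\circ\psi^{-1})=\phi(S(f))$ for plane homeomorphisms $\phi,\psi$. Also $S(f_1\circ f_2)\subset S(f_1)\cup f_1(S(f_2))$ when $S(f_1)$ and $S(f_2)$ are finite.

**(B) The measurable Riemann mapping theorem** [AB, LV]. If $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism $h^\mu$ of $\mathbb C$ that has Beltrami coefficient $\mu$ and fixes $0$ and $1$. It has these properties.

- If $\mu(\bar z)=\overline{\mu(z)}$, then $h^\mu\in\mathcal Q$.
- If $\mu\in L^\infty$ depends holomorphically on parameters, so does $h^\mu(z)$ for each $z$.
- For fixed $\kappa<1$, the maps $h^\mu$ with $\|\mu\|_\infty\le\kappa$ are uniformly bounded on $[0,1]$.

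For a nonconstant entire $f$ put $f^*\mu=(\mu\circ f)\,\overline{f'}/f'$. If quasiconformal maps $\phi$ and $\psi$ have coefficients $\mu$ and $f^*\mu$, then $\phi\circ f\circ\psi^{-1}$ is entire.

**(C) Degree modulo 2** [Mi, §4]. The identity map of a compact smooth manifold of positive dimension without boundary is not smoothly homotopic to a constant.

## 3. The Thurston map is well defined

Put $a_i=\phi_g^{-1}(u_i)$ and $b_i=\psi_g^{-1}(u_i)$. Then $f_0(b_i)=a_{\pi(i)}$ and $S=\{a_i:u_i\in S(g)\}$. So if $x,y\in W$ and $F$ is entire with
$$F=\phi\circ f_0\circ\psi^{-1},\qquad \phi,\psi\in\mathcal Q,\qquad \phi(a_i)=x_i,\qquad \psi(b_i)=y_i, \tag{2}$$
then $(F,y)$ is a pullback of $x$.

For increasing $s$-tuples $o$ and $x$, let $\ell:\mathbb R\to\mathbb R$ be the homeomorphism that sends $o_j$ to $x_j$, is affine between these points, and has slope $1$ outside $[o_1,o_s]$. Define $H_{o,x}\in\mathcal Q$ by $H_{o,x}(\xi+\mathrm i\eta)=\ell(\xi)+\mathrm i\eta$. Its Beltrami coefficient is
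$$\mu_{o,x}=\frac{\lambda_j-1}{\lambda_j+1}\quad\text{on }\{o_j<\xi<o_{j+1}\},\qquad \lambda_j=\frac{x_{j+1}-x_j}{o_{j+1}-o_j}, \tag{3}$$
and is zero elsewhere.

**Lemma 1.** *Every $x\in W$ has a pullback of the form (2). Any two pullbacks of $x$ have the same function $F$ and the same point $y$.*

*Proof.* For existence take $\phi=H_{a,x}$. By (B) there is $\psi\in\mathcal Q$ with coefficient $f_0^*\mu_{a,x}$, which we normalise by $\psi(b_1)=0$ and $\psi(b_s)=1$. Define $F$ and $y$ by (2).

Now let $(F_1,y^1)$ and $(F_2,y^2)$ be pullbacks of $x$, labelled by $F_j=\phi_j\circ f_0\circ\psi_j^{-1}$. The map $\theta=\phi_2^{-1}\circ\phi_1\in\mathcal Q$ preserves $S$, so it fixes $S$ pointwise. Call the two open half-planes and the components of $\mathbb R\setminus S$ *cells*. Each cell is convex and is mapped onto itself by $\theta$.

If $f_0(z)\notin S$, lift the segment from $f_0(z)$ to $\theta(f_0(z))$ through $f_0$, starting at $z$, and let $\tilde\theta(z)$ be the endpoint. If $f_0(z)\in S$, put $\tilde\theta(z)=z$. Then $f_0\circ\tilde\theta=\theta\circ f_0$, and $\tilde\theta$ has three properties.

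- *It is continuous.* Off $f_0^{-1}(S)$ this is homotopy lifting. At $z_0\in f_0^{-1}(S)$ it holds because a small disc about $f_0(z_0)$ has a small preimage component containing $z_0$.
- *It is bijective.* It preserves each component of the preimage of a cell, and $f_0$ maps that component homeomorphically onto the cell.
- *It maps each piece into itself.* The lift of a segment in $\mathbb R\setminus S$ from a real point is real, by symmetry and uniqueness of lifts, and contains no critical point.

The continuous bijection $A=\psi_2\circ\tilde\theta\circ\psi_1^{-1}$ satisfies $F_2\circ A=F_1$. So it is holomorphic off a discrete set, hence entire, hence affine. The points $A(y_i^1)$ and $y_i^2$ have the same label and the same image under $F_2$, so they are equal. Thus $A$ fixes $0$ and $1$, and is the identity. ∎

Let $y=T(x)$. The maps $g$ and $F_x|_{\mathbb R}$ both come from $f_0$ by increasing changes of coordinates, and every critical point of $f_0$ in $[b_1,b_s]$ is one of the $b_i$. So (2) gives the following.

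**(P1)** $F_x$ is injective on each gap of $y$. For $i<j$ there are $i'<j'$ with
$$g([u_i,u_j])=[u_{i'},u_{j'}]\qquad\text{and}\qquad F_x([y_i,y_j])=[x_{i'},x_{j'}].$$
In particular $F_x([0,1])\subset[0,1]$.

**(P2)** The critical points of $F_x$ in $[0,1]$ are the $y_i$ with $u_i\in\operatorname{Crit}(g)$. Their local degrees do not depend on $x$.

If $s=2$, then $W$ is a point and the assertions about $T$ are trivial. In §§4–5 we assume $s\ge3$. We write
$$P_{x,n}=F_x\circ F_{Tx}\circ\dots\circ F_{T^{n-1}x},\qquad P_{x,0}=\mathrm{id}.$$

## 4. The iterates form a normal family

**Proposition 2.** *The map $T$ is real analytic. Every sequence of iterates of $T$ has a subsequence that converges, with all derivatives, locally uniformly on $W$.*

*Proof.* Fix $o\in W$. For $x\in W$, let $h_{n,x}\in\mathcal Q$ be the map that fixes $0,1$ and has Beltrami coefficient $P_{o,n}^*\,\mu_{o,x}$. We let it act on tuples coordinatewise.

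The coefficient of $h_{n+1,x}$ is the pullback by $F_{T^no}$ of that of $h_{n,x}$. Hence
$$h_{n,x}\circ F_{T^no}\circ h_{n+1,x}^{-1}$$
is entire. Since $F_{T^no}$ has the form (2), so does this map, with target marks $h_{n,x}(T^no)$ and source marks $h_{n+1,x}(T^{n+1}o)$. By Lemma 1, $T$ sends the first tuple to the second. As $h_{0,x}=H_{o,x}$ sends $o$ to $x$, induction gives
$$T^n(x)=h_{n,x}(T^no). \tag{4}$$

Now allow $x_2,\dots,x_{s-1}$ to be complex, with $\operatorname{Re}x\in W$. Then $\operatorname{Re}\lambda_j>0$ in (3). So $\mu_{o,x}$ is still defined, depends holomorphically on $x$, and has norm less than $1$. Pulling back by $P_{o,n}$ is linear and does not increase the norm, and the marks of $T^no$ lie in $[0,1]$.

By (B), the right side of (4) is therefore holomorphic on the tube $W+\mathrm i\mathbb R^{s-2}$, and locally bounded there uniformly in $n$. Montel's theorem finishes the proof. ∎

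## 5. Small gaps grow

**Lemma 3.** *Let $P$ be entire and $|P(p)|\ge2$. If $G$ is holomorphic on the disc $D(\zeta,\rho)$ and $|P\circ G|<2$ there, then*
$$\frac{|G'(\zeta)|}{|G(\zeta)-p|}\le\frac4\rho .$$

*Proof.* The image of $G$ lies in a component $U$ of $\{|P|<2\}$. This component omits $p$, and it is simply connected by the maximum principle. Let $\chi:\mathbb D\to U$ be a Riemann map with $\chi(0)=G(\zeta)$. Schwarz's lemma gives $\rho|G'(\zeta)|\le|\chi'(0)|$. Koebe's theorem gives $|\chi'(0)|\le4|G(\zeta)-p|$. ∎

The next lemma keeps the points where $|P|\ge2$ away from $[0,1]$.

**Lemma 4.** *Let $x\in W$, $m=m(x)$ and $L=\log(1/m)$. Let $P$ be a nonconstant real entire function such that $P(0)$, $P(1)$ and all singular values of $P$ are marks of $x$. Suppose that at most $d$ points of $[0,1]$ map to marks, each with local degree at most $d$. Then for every $p\in\mathbb C$ with $|P(p)|\ge2$,*
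$$\int_0^1\frac{dt}{|t-p|}\le C\sqrt L,$$
*where $C$ depends only on $s$ and $d$.*

*Proof.* The preimages of the marks cut $[0,1]$ into fewer than $d$ intervals. These have no interior critical points, so $P$ maps each of them homeomorphically onto a gap. Cut each again at the preimage of the midpoint of that gap.

We obtain fewer than $2d$ intervals $J$. Each has a parametrisation $\gamma:[0,\delta]\to J$ with
$$P(\gamma(w))=v+\sigma w,\qquad \sigma=\pm1,$$
where $v$ and $v+2\sigma\delta$ are adjacent marks. Thus $m\le2\delta\le1$. We split $J$ at $\gamma(m/2)$ and bound the integral over each part by substituting $t=G(\zeta)$ for a suitable $G$.

*The part $0\le w\le m/2$.* Let $\nu\le d$ be the local degree of $P$ at $\gamma(0)$, and put
$$G(\zeta)=\gamma(m\zeta^\nu),\qquad 0\le\zeta\le2^{-1/\nu}.$$
Near $\gamma(0)$ we have $P=v+\sigma m\varphi^\nu$ for a conformal coordinate $\varphi$, which we may choose to be nonnegative on $J$. So $G=\varphi^{-1}$ extends holomorphically near $0$, as a lift through $P$ of $\zeta\mapsto v+\sigma m\zeta^\nu$.

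The latter map sends $\mathbb D\setminus\{0\}$ into the complement of the marks, over which $P$ is a covering. Small circles about $0$ generate the fundamental group of $\mathbb D\setminus\{0\}$, and the lift is single-valued on them. Hence $G$ extends holomorphically to $\mathbb D$, with $|P\circ G|<1+m\le2$. By Lemma 3 with $\rho=1-\zeta$, this part contributes at most
$$C_0=\int_0^{2^{-1/d}}\frac{4\,d\zeta}{1-\zeta}.$$

*The part $m/2\le w\le\delta$.* Put $G(\zeta)=\gamma(e^\zeta)$ on $I=[\log(m/2),\log\delta]$, an interval of length at most $L$. Let
$$\Lambda=\{\log|x_j-v|:x_j\ne v\},\qquad \rho(\zeta)=\max\{\log2,\ \operatorname{dist}(\zeta,\Lambda)\}.$$
Fix $\zeta\in I$ and $z\in D(\zeta,\rho(\zeta))$. Since $\log2\delta\in\Lambda$ and $\zeta\le\log\delta$, we have $\zeta+\rho(\zeta)\le\log2\delta$. Hence $|e^z|<2\delta$ and $|v+\sigma e^z|<2$.

The point $v+\sigma e^z$ is not a mark. If it were, then $\operatorname{Re}z\in\Lambda$. Also $e^z$ would be negative, because no mark lies strictly between $v$ and $v+2\sigma\delta$, so $|\operatorname{Im}z|\ge\pi$. These two facts give $|z-\zeta|\ge\rho(\zeta)$, a contradiction.

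Therefore the germ of $G$ at $\zeta$ extends to $D(\zeta,\rho(\zeta))$ as a lift through $P$ of $z\mapsto v+\sigma e^z$, and Lemma 3 applies. We have $\rho\ge\log2$ everywhere, and $\rho\ge\sqrt L$ outside a set of length at most $2s\sqrt L$. So this part contributes at most
$$\int_I\frac{4\,d\zeta}{\rho(\zeta)}\le\frac{4L}{\sqrt L}+\frac{8s\sqrt L}{\log2}\le(4+12s)\sqrt L .$$

The whole integral is at most $2d\,\bigl(C_0+(4+12s)\sqrt L\bigr)$. Since $s\ge3$, we have $L\ge\log2$, and the lemma follows. ∎

**Proposition 5.** *There are $k\ge1$ and $c>0$ such that*
$$m(T^kx)\ge c\,m(x)^{2/3}\qquad\text{for all }x\in W. \tag{5}$$
*Consequently $\liminf_{n\to\infty}m(T^nx)\ge c^3$ for all $x\in W$.*

*Proof.* As there is no real Levy cycle, we can choose $k$ so that, for each $i<s$, some $g^n([u_i,u_{i+1}])$ with $n<k$ meets $\operatorname{Crit}(g)$. Fix $x$, and put $y=T^kx$, $P=P_{x,k}$, $m=m(x)$ and $L=\log(1/m)$.

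*The map $P$ satisfies the hypotheses of Lemma 4, with $d$ independent of $x$.* Each factor of $P$ sends source marks to target marks, and its singular values are target marks. By (A), the same holds for $P$. By (P1) and (P2), each factor maps $[0,1]$ into itself, is at most $s$-to-one there, and has local degrees there bounded by a fixed number $\nu_0$. So $d=\max\{s^{k+1},\nu_0^k\}$ will do.

*Every gap of $y$ contains a critical point of $P$.* Given $i$, choose $n<k$ such that $g^n([u_i,u_{i+1}])$ contains a point of $\operatorname{Crit}(g)$. This point lies in $[u_1,u_s]$, so it is some $u_j$. By (P1), the image of $[y_i,y_{i+1}]$ under the $n$ innermost factors of $P$ contains the $j$-th mark of $T^{k-n}x$. By (P2), that mark is a critical point of the next factor. The claim follows from the chain rule.

Let $t_0$ be a critical point of $P$ in a shortest gap of $y$. Let $p\in\mathbb C$ be a point nearest to $t_0$ with $|P(p)|\ge2$, and put $r=|p-t_0|>0$. On $D(t_0,r)$ we have $|P-P(t_0)|<3$, so Schwarz's lemma gives
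$$|P(t)-P(t_0)|\le 3\,|t-t_0|^2/r^2 .$$
This also holds for $t\in[0,1]$ outside that disc, since the left side is then at most $1$.

The critical value $P(t_0)$ is a mark of $x$. By (P1), the image of our gap contains a different mark. Therefore
$$m\le 3\,m(y)^2/r^2. \tag{6}$$

On the other hand, $[0,1]$ contains an interval of length $1/2$ with endpoint $t_0$, and $|t-p|\le r+|t-t_0|$. So Lemma 4 gives
$$\log\frac1{2r}\le\int_0^{1/2}\frac{d\tau}{r+\tau}\le C\sqrt L\le\frac L6+\frac{3C^2}2 .$$
Thus $r\ge\frac12e^{-3C^2/2}\,m^{1/6}$. Together with (6), this proves (5) with $c=\frac14e^{-3C^2/2}$.

Finally, (5) says that $m(T^kx)/c^3\ge(m(x)/c^3)^{2/3}$. Iterating this, starting from each of $x,Tx,\dots,T^{k-1}x$, gives the last assertion. ∎

## 6. A compact smooth retract is a point

**Proposition 6.** *Let $W\subset\mathbb R^N$ be nonempty, open and convex, and let $T:W\to W$ be smooth. Suppose that*

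1. *every sequence of iterates of $T$ has a subsequence that converges, with all derivatives, locally uniformly on $W$;*
2. *some compact set $K\subset W$ contains all accumulation points in $\mathbb R^N$ of all orbits $(T^nx)_{n\ge0}$.*

*Then $T$ has a fixed point $x^*$, and $T^n\to x^*$ geometrically, uniformly on compact sets. In particular, $x^*$ is the only fixed point.*

*Proof.* Call $A$ a *limit map* if $T^{n_j}\to A$, in the sense of hypothesis 1, for some sequence $n_j\to\infty$. Limit maps are smooth, take values in $K\subset W$, and commute with $T$. If $T^{n_j}\to A$ and $T^{l_j}\to B$ are limit maps, then $T^{n_j+l_j}\to A\circ B$.

*Some limit map is a retraction.* Choose positive integers $n_j$ with $n_{j+1}\ge3n_j$ and $T^{n_j}\to A$. Along a subsequence of the indices $j$, the maps $T^{n_{j+1}-2n_j}$ converge to a limit map $B$. Since
$$n_{j+1}=n_j+(n_{j+1}-2n_j)+n_j,$$
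we get $A=A\circ B\circ A$. So the limit map $R=A\circ B$ satisfies $R\circ R=R$.

*Its image $M=R(W)$ is a compact connected manifold without boundary.* It is connected because $W$ is. It is the fixed point set of $R$, so it is closed in $W$. It lies in $K$, so it is compact.

Translate a given point of $M$ to the origin and put $E=DR(0)$, so that $E^2=E$. The map
$$\Phi(z)=E\,R(z)+(\mathrm{Id}-E)(z-R(z))$$
satisfies $D\Phi(0)=\mathrm{Id}$ and $\Phi\circ R=E\circ\Phi$. Hence $\Phi$ is a chart near $0$ in which $R$ becomes $E$. In this chart $M$ is the linear subspace $\ker(\mathrm{Id}-E)$.

*The manifold $M$ is a point.* Pick $x^*\in M$. By convexity of $W$, the formula
$$(z,t)\mapsto R((1-t)z+tx^*)$$
defines a smooth homotopy in $M$ from the identity to a constant. By (C), $M$ has dimension zero. So $M=\{x^*\}$ and $R\equiv x^*$. As $R$ commutes with $T$, we have $T(x^*)=x^*$.

*Convergence.* Let $V\subset W$ be any compact convex neighbourhood of $x^*$. Since the constant $x^*$ is a limit map, some iterate $T^l$ maps $V$ into $V$ and has $\|DT^l\|\le\frac12$ on $V$. Hence $|T^{jl}x-x^*|\le2^{-j}|x-x^*|$ for $x\in V$. The maps $T,\dots,T^{l-1}$ fix $x^*$ and are Lipschitz on $V$, so the whole sequence $T^n$ converges geometrically on $V$. Every compact subset of $W$ lies in such a $V$. ∎

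**Proof of the Theorem.** If $s\ge3$, Propositions 2 and 5 give the hypotheses of Proposition 6, with $K=\{x\in W:m(x)\ge c^3\}$. So $T$ has a unique fixed point $x^*$, and every orbit converges to it. For $s=2$ this is trivial.

By (1), the pair $(F_{x^*},x^*)$ is a realisation. Conversely, let $(F,x)$ be any realisation. Conjugate it by the increasing affine map that sends its extreme marks to $0$ and $1$. Then $x\in W$, and $(F,x)$ is a pullback of $x$. Lemma 1 gives $T(x)=x$ and $F=F_x$. Hence $x=x^*$ and $F=F_{x^*}$. ∎
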